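\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\var{\mathrm{var}}
\def\op{\mathrm{op}}
\def\F{\mathrm F}
\def\hs{\widehat s}
\def\hL{\widehat\Lambda}

\title{\bf Causal inference in two-sided randomization designs without nondegeneracy: a curvature correction and its optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study confidence intervals for experiments that randomize buyers and sellers independently and record an outcome for every pair. Existing intervals rely on a normal limit, which can fail when buyer and seller main effects are weak. Our first main result gives intervals that are asymptotically valid with no nondegeneracy condition, provided that the assignment fractions stay away from zero and no single unit dominates. They add $(z^2+1)\hL/2$ to a Wald half-length with critical value $z$, where $\hL$ is a weighted sum of the largest singular values of four residual matrices. The correction has no tuning parameter and is negligible under the conditions of Tian, Liu, Shi and Ding (2026). Our second main result shows that $(z^2+1)/2$ is the smallest constant that controls the error in each tail. Our third main result shows that the conventional two-way clustered interval can have limiting coverage zero, and that a valid regression-based interval must sometimes count the interaction variance twice. The method also gives uniformly valid inference under two-way clustered sampling, at the rate of the sample mean.
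\end{abstract}

\section{Introduction}

Many platform experiments measure an outcome for each pair formed by one of $I$ buyers and one of $J$ sellers. Randomizing the two sides independently allows the experimenter to separate direct effects from spillovers \citep{masoero}. For this design, \citet{tian} justify least squares with the two-way clustered standard error of \citet{cgm}, and they propose a smaller variance estimator for a single contrast. Their theory assumes that the first-order variance is at least of order $I^{-1}+J^{-1}$ in every direction.

However, this assumption fails in cases of direct interest. It fails for the interaction effect whenever the treatment does nothing, because the main effects then cancel. In such cases the estimator need not be asymptotically normal, and the normalized standard error can remain random. \citet{sudijono} prove a central limit theorem (CLT) that reaches some regimes with variance of order $(IJ)^{-1}$, and they leave the analysis of all scaling regimes open.

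The same difficulty arises under two-way clustered sampling. \citet{menzel} shows that the law of the sample mean cannot be estimated uniformly, and he gives a conservative bootstrap with tuning parameters. \citet{ddg} propose the largest of three standard errors. Their uniform result excludes arrays in which both main effects are present but small relative to the interaction, and they show that their test can over-reject there. \citet{hounyo} obtain uniformly exact coverage by changing the estimator, at the price of a slower rate under degeneracy.

We first show that one observable correction restores validity in all of these regimes, for a single contrast and simultaneously over contrasts. The estimation error is a quadratic function of the assignments. The clustered standard error bounds its gradient, and the singular values of the residual matrices bound its curvature. We prove a tail inequality for Gaussian quadratic polynomials in terms of these two quantities, and we transfer it to complete randomization. Under the conditions of \citet{tian}, the resulting interval is, to first order, no longer than their shortest one. It also requires only $2+\delta$ moments in place of four.

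We then study whether the correction can be reduced. Its constant is optimal for one-sided and equal-tailed intervals. When only the total of the two tail errors is controlled, we give a second interval whose 95\% version is within 4.6\% of the shortest valid interval of its form. We also prove that exact coverage in every Gaussian regime is impossible for intervals built from the regression residuals.

Several ingredients come from earlier work. The standard error applies the bound of \citet{agl} to each side of the market. The Gaussian inequality uses localization \citep{ls,eldan}. Our version is a real, quadratic analogue of the decomposition that \citet{klartag} constructs for holomorphic maps. \citet{am} use curvature to adjust critical values for minimum-distance statistics, and \citet{bei} study inference near points where a gradient vanishes.

Section~\ref{sec:setup} describes the design, and Section~\ref{sec:point} studies the point estimator. Section~\ref{sec:inference} contains the main results. Section~\ref{sec:sampling} treats two-way clustered sampling. All proofs are in the Supplementary Materials.

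\section{Setup and Notation}\label{sec:setup}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_\op$ and $\|\cdot\|_\F$ for the operator and Frobenius norms. Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. Limits are taken as $I,J\to\infty$ at arbitrary relative rates.

\subsection{Randomization mechanism and local interference}

Let $W_i^B,W_j^S\in\{0,1\}$ be the assignments of buyer $i$ and seller $j$. The following two assumptions hold throughout Sections~\ref{sec:setup}--\ref{sec:inference}.

\begin{assumption}[Two-sided complete randomization]
The treated buyers form a simple random sample of size $I_1$, and the treated sellers form an independent simple random sample of size $J_1$.
\end{assumption}

\begin{assumption}[Local interference]
There are fixed numbers $Y_{ij}(p,q)$, $p,q\in\{0,1\}$, such that $Y_{ij}^{\mathrm{obs}}=Y_{ij}(W_i^B,W_j^S)$.
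\end{assumption}

Put $I_0=I-I_1$, $J_0=J-J_1$, $e_p=I_p/I$ and $f_q=J_q/J$. The standardized assignments are $U_i=u_{W_i^B}$ and $V_j=v_{W_j^S}$, where
\[
u_1=(e_0/e_1)^{1/2},\quad u_0=-(e_1/e_0)^{1/2},\quad v_1=(f_0/f_1)^{1/2},\quad v_0=-(f_1/f_0)^{1/2}.
\]

\subsection{Estimands}

Let $\bar Y_{i\cdot}(p,q)$, $\bar Y_{\cdot j}(p,q)$ and $\bar Y(p,q)$ be the row, column and overall means of the matrix $Y(p,q)$. Its doubly centered version $\widetilde Y(p,q)$ has entries $Y_{ij}-\bar Y_{i\cdot}-\bar Y_{\cdot j}+\bar Y$. For $\beta=(\beta_{11},\beta_{10},\beta_{01},\beta_{00})$, the estimand is $\tau_\beta=\sum_{p,q}\beta_{pq}\bar Y(p,q)$. This class contains the total and spillover effects, and the interaction effect $\beta=(1,-1,-1,1)$. We drop the subscript $\beta$ when no confusion can arise.

\section{Point Estimator and its Asymptotic Distribution}\label{sec:point}

\subsection{Exact bilinear representation}

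Let $\widehat Y(p,q)$ be the mean observed outcome in cell $(p,q)$. The least squares estimator from the saturated regression is $\widehat\tau=\sum_{p,q}\beta_{pq}\widehat Y(p,q)$. Define $a_p\in\mathbb R^I$, $b_q\in\mathbb R^J$ and $C_{pq}\in\mathbb R^{I\times J}$ by
\begin{gather*}
a_{p,i}=\frac1I\sum_q\beta_{pq}\{\bar Y_{i\cdot}(p,q)-\bar Y(p,q)\},\qquad
b_{q,j}=\frac1J\sum_p\beta_{pq}\{\bar Y_{\cdot j}(p,q)-\bar Y(p,q)\},\\
C_{pq}=\beta_{pq}\widetilde Y(p,q)/(IJ).
\end{gather*}
Put $a=\sum_pu_pa_p$, $b=\sum_qv_qb_q$, $C_{p\cdot}=\sum_qv_qC_{pq}$, $C_{\cdot q}=\sum_pu_pC_{pq}$ and $C=\sum_{p,q}u_pv_qC_{pq}$. We have $\mathbf 1\{W_i^B=p\}=e_p(1+u_pU_i)$, the analogous identity for sellers, and $\sum_iU_i=\sum_jV_j=0$. Hence
\begin{equation}\label{eq:T}
\widehat\tau-\tau=T(U,V):=a^\top U+b^\top V+U^\top CV .
\end{equation}
Its variance satisfies $\sigma^2=\{1+o(1)\}(|a|^2+|b|^2+\|C\|_\F^2)$.

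\subsection{Regularity condition and CLT}

Define the overall scale $\nu$ and the largest single-unit contribution $\ell$ by
\begin{align*}
\nu^2&=\sum_p\bigl(|a_p|^2+\|C_{p\cdot}\|_\F^2\bigr)+\sum_q\bigl(|b_q|^2+\|C_{\cdot q}\|_\F^2\bigr)+\sum_{p,q}\|C_{pq}\|_\op^2,\\
\ell^2&=\max\Bigl[\max_i\Bigl\{\sum_pa_{p,i}^2+\sum_{p,q,j}C_{pq,ij}^2\Bigr\},\ \max_j\Bigl\{\sum_qb_{q,j}^2+\sum_{p,q,i}C_{pq,ij}^2\Bigr\}\Bigr].
\end{align*}
Let $\mathcal B\subset\mathbb R^4$ be a subspace of dimension $d$. For a single contrast, $\mathcal B$ is its span.

\begin{condition}\label{cond}
\begin{enumerate}
\item For some constant $\underline e>0$, we have $\min(e_0,e_1,f_0,f_1)\ge\underline e$.
\item We have $\nu_\beta>0$ for all nonzero $\beta\in\mathcal B$, and $\sup_{\beta\in\mathcal B\setminus\{0\}}\ell_\beta/\nu_\beta\to0$.
\end{enumerate}
\end{condition}

Part (ii) is a scale-free condition of H\'ajek type, as in \citet{li}. It places no lower bound on $\sigma$ and does not restrict the relative sizes of the three terms in \eqref{eq:T}. Some condition on single units is needed, since the unobserved outcomes of one buyer can move $\tau$ arbitrarily. Under part (i), up to constant factors,
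\begin{equation}\label{eq:scale}
\sigma^2\lesssim\nu^2\lesssim\sum_{p,q}\beta_{pq}^2\var\{\widehat Y(p,q)\}.
\end{equation}

For comparison, the CLT of \citet{tian} assumes the following.

\begin{condition}\label{cond:old}
Condition~\ref{cond}(i) holds. There are $c,\delta>0$ such that $|a|^2+|b|^2\ge c|\beta|^2(I^{-1}+J^{-1})$ for all $\beta$, and $(IJ)^{-1}\sum_{i,j}|Y_{ij}(p,q)-\bar Y(p,q)|^{2+\delta}=O(1)$ for all $p,q$.
\end{condition}

The next result, proved by standard methods, delimits what a normal approximation can achieve.

\begin{prop}\label{prop:clt}
Suppose Condition~\ref{cond}(i) holds and $\ell/\sigma\to0$. Then $(\widehat\tau-\tau)/\sigma\Rightarrow N(0,1)$ if and only if $\|C\|_\op/\sigma\to0$.
\end{prop}

\section{Variance Estimators and Inference}\label{sec:inference}

\subsection{Two-way cluster-robust variance}

For a pair in cell $(p,q)$, define the score $\delta_{ij}=\beta_{pq}\{Y_{ij}^{\mathrm{obs}}-\widehat Y(p,q)\}/(I_pJ_q)$. The conventional estimator is
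\[
\widehat V_{\mathrm{2w}}=\sum_i\Bigl(\sum_j\delta_{ij}\Bigr)^2+\sum_j\Bigl(\sum_i\delta_{ij}\Bigr)^2-\sum_{i,j}\delta_{ij}^2 .
\]
\citet{xu} show that it need not be conservative in design-based settings. In two-sided experiments it can fail completely, even when the CLT holds.

\begin{prop}\label{prop:cgm}
For the interaction effect with $e_1=f_1=1/2$, there are bounded potential outcomes satisfying Condition~\ref{cond} such that $(\widehat\tau-\tau)/\sigma\Rightarrow N(0,1)$ and $\widehat V_{\mathrm{2w}}/\sigma^2\to0$ in probability. The coverage of the conventional interval therefore tends to zero.
\end{prop}

\subsection{Curvature-corrected intervals}

For a buyer with $W_i^B=p$, let $\widehat x_i=e_p\sum_j\delta_{ij}$. Let $Q_p$ be the empirical quantile function of $\{\widehat x_i:W_i^B=p\}$, and put
\[
\hs_B^{\,2}=I\int_0^1\{u_1Q_1(t)+u_0Q_0(1-t)\}^2\,dt .
\]
Define $\hs_S^{\,2}$ in the same way for sellers, and let $\hs^{\,2}=\hs_B^{\,2}+\hs_S^{\,2}$. The optimized estimator $\widehat V_{\mathrm{opt}}$ of \citet{tian} replaces $\hs_B^{\,2}$ by $I(|u_1|s_1+|u_0|s_0)^2$, where $s_p$ is the sample standard deviation of the $\widehat x_i$ in group $p$, and likewise for sellers. By Minkowski's inequality, $\hs^{\,2}\le\widehat V_{\mathrm{opt}}$ in every sample.

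Let $\widehat E_{pq}$ be the $I_p\times J_q$ matrix of observed outcomes in cell $(p,q)$, doubly centered within that cell. The curvature estimate and its constant are
\[
\hL=\sum_{p,q}|\beta_{pq}|\frac{\{(1-e_p)(1-f_q)\}^{1/2}}{I_pJ_q}\|\widehat E_{pq}\|_\op,
\qquad k_z=\frac{z^2+1}{2}.
\]

\begin{theorem}[Validity without nondegeneracy]\label{thm:main}
Under Condition~\ref{cond}, the following hold for $\beta\in\mathcal B\setminus\{0\}$.
\begin{enumerate}
\item For $z>0$,
\[
\limsup\p\bigl\{\widehat\tau-\tau>z\hs+k_z\hL\bigr\}\le\bar\Phi(z),
\]
and the same bound holds for $\tau-\widehat\tau$.
\item For $z>1$,
\[
\limsup\p\bigl\{|\widehat\tau-\tau|>z(\hs^{\,2}+k_z^2\hL^2)^{1/2}\bigr\}\le2\bar\Phi(z).
\]
\item For $z>0$,
\[
\liminf\p\Bigl\{|\widehat\tau_\beta-\tau_\beta|\le z\hs_\beta+\frac{z^2+d}{2}\hL_\beta\text{ for all }\beta\in\mathcal B\Bigr\}\ge\p(\chi_d^2\le z^2).
\]
\end{enumerate}
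Moreover, $\hs+\hL=O_\p(\nu)$ and $\nu=O_\p(\hs+\hL)$.
\end{theorem}

At the 95\% level, parts (i) and (ii) give the intervals
\[
\widehat\tau\pm(1.96\,\hs+2.42\,\hL)\qquad\text{and}\qquad\widehat\tau\pm1.96\,(\hs^{\,2}+5.86\,\hL^2)^{1/2}.
\]
The first also controls each tail separately. By \eqref{eq:scale}, both shrink at least as fast as the errors of the cell means, including when these are of order $(IJ)^{-1/2}$. Theorem~\ref{thm:main} allows arbitrary sequences of populations. Its conclusions are therefore uniform over $\{\ell/\nu\le\eta_{I,J}\}$ for any $\eta_{I,J}\to0$.

\begin{corollary}[No first-order cost]\label{cor:cost}
Condition~\ref{cond:old} implies Condition~\ref{cond} with $\mathcal B=\mathbb R^4$, and it implies $\hL/\hs\to0$ in probability. The half-lengths in Theorem~\ref{thm:main} are then at most $\{1+o_\p(1)\}z\widehat V_{\mathrm{opt}}^{1/2}$.
\end{corollary}

The key technical device is the following inequality, which holds in every dimension with no error term.

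\begin{theorem}[Gaussian quadratic polynomials]\label{thm:gauss}
Let $X\sim N(0,\mathrm I_N)$. Let $T$ be a polynomial of degree at most two with $\E T(X)=0$ and Hessian $H_T$. Evaluate $T$ and $\nabla T$ at $X$.
\begin{enumerate}
\item For $z\ge0$, we have $\p\{T>z|\nabla T|+k_z\|H_T\|_\op\}\le\bar\Phi(z)$.
\item For $z\ge1$, we have $\p\{T^2>z^2(|\nabla T|^2+k_z^2\|H_T\|_\op^2)\}\le2\bar\Phi(z)$.
\item Let $\mathcal T$ be the span of $d$ such polynomials, and let $z\ge0$. With probability at least $\p(\chi_d^2\le z^2)$, every $T\in\mathcal T$ satisfies $|T|\le z|\nabla T|+\frac12(z^2+d)\|H_T\|_\op$.
\end{enumerate}
\end{theorem}

\subsection{Optimality}

\begin{theorem}[Optimal constant]\label{thm:sharp}
Fix $\beta\ne0$ and any sequence of designs satisfying Condition~\ref{cond}(i).
\begin{enumerate}
\item If $z>0$ and $c<k_z$, there are potential outcomes satisfying Condition~\ref{cond} such that
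$\liminf\p\{\widehat\tau-\tau>z\hs+c\hL\}>\bar\Phi(z)$.
\item If $z>1$ and $0\le c<k_z^2-1/2$, there are potential outcomes satisfying Condition~\ref{cond} such that
$\liminf\p\{|\widehat\tau-\tau|>z(\hs^{\,2}+c\hL^2)^{1/2}\}>2\bar\Phi(z)$.
\end{enumerate}
Both statements remain true with $\widehat V_{\mathrm{opt}}$ in place of $\hs^{\,2}$.
\end{theorem}

The constant in Theorem~\ref{thm:main}(i) is thus the best possible for every contrast, design and level. Taking $c=0$ in part (ii) shows that the uncorrected optimized interval undercovers for every contrast once nondegeneracy is dropped.

The estimator $\hs^{\,2}$ subtracts no intersection term, so it can count the interaction variance twice. One might hope for a valid interval that is also exact whenever the CLT holds. The next result rules this out.

\begin{prop}[Double counting is necessary]\label{prop:double}
Consider the interaction effect with $e_1=f_1=1/2$, and let $z>1$. Let $[\widehat\tau+L_1,\widehat\tau+L_2]$ be an interval whose offsets depend only on the assignments and the residuals of the saturated regression. Suppose its coverage has limit inferior at least $1-2\bar\Phi(z)$ along every sequence satisfying Condition~\ref{cond}. Draw $Y_{ij}(p,q)=\epsilon_{ij}$ for all $p,q$, with independent standard normal $\epsilon_{ij}$. Then $\sigma^2=\{16+o_\p(1)\}/(IJ)$, but
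\[
\liminf\ \E(L_2-L_1)\big/\{32/(IJ)\}^{1/2}\ge2z .
\]
For these outcomes, the intervals from Theorem~\ref{thm:main}(i) and (ii) both have length $\{2z+o_\p(1)\}\{32/(IJ)\}^{1/2}$.
\end{prop}

\begin{remark}[What is not settled]
The best constant in Theorem~\ref{thm:main}(ii) lies in $[k_z^2-1/2,k_z^2]$, which is $[5.36,5.86]$ at the 95\% level. We expect the lower endpoint to be correct but have not proved it. Proposition~\ref{prop:double} establishes minimal length only for the populations that it names. For other contrasts, a shorter interval may exist in degenerate Gaussian regimes. Finally, our results cover covariate adjustment with slopes fixed before randomization, by applying them to the adjusted outcomes. They do not cover estimated slopes.
\end{remark}

\section{Application to Two-Way Clustered Sampling}\label{sec:sampling}

Suppose now that we observe an $I\times J$ array $Y_{ij}=F_{I,J}(\xi_i,\eta_j,\zeta_{ij})$, where the arguments form three independent families of independent and identically distributed variables. Write
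\[
Y_{ij}=\theta+A_i+B_j+R_{ij},\qquad\theta=\E Y_{ij},\quad A_i=\E(Y_{ij}\mid\xi_i)-\theta,\quad B_j=\E(Y_{ij}\mid\eta_j)-\theta .
\]
Define
\[
\hs_0^{\,2}=\frac1{I^2}\sum_i(\bar Y_{i\cdot}-\bar Y)^2+\frac1{J^2}\sum_j(\bar Y_{\cdot j}-\bar Y)^2,\qquad\hL_0=\frac{\|\widetilde Y\|_\op}{IJ}.
\]

\begin{corollary}\label{cor:sampling}
Suppose $\omega^2:=\var(\bar Y)>0$, and each $Z\in\{A_1,B_1,R_{11}\}$ satisfies $\E Z^4\le\kappa(\E Z^2)^2$ for a fixed $\kappa$. Then Theorem~\ref{thm:main}(i) and (ii) hold with $(\bar Y-\theta,\hs_0,\hL_0)$ in place of $(\widehat\tau-\tau,\hs,\hL)$. Moreover, $\hs_0+\hL_0=O_\p(\omega)$.
\end{corollary}

The three variance components may have any relative sizes, and any of them may vanish. In particular, the corollary covers the counterexample of \citet{ddg}. Compared with \citet{hounyo}, the interval keeps the rate of the full sample mean. In exchange, it can be conservative under degeneracy, and its moment condition applies to each component separately.

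\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\Large Supplementary Materials\end{center}

Section~\ref{s:gauss} proves the Gaussian inequality, and Section~\ref{s:samp} collects sampling results. Sections~\ref{s:main}--\ref{s:cor} prove the remaining statements. The letter $K$ denotes a finite constant that may change between appearances and does not depend on $I$ or $J$.

\section{Gaussian inequalities}\label{s:gauss}

\subsection{Localization}

Lemma~\ref{lem:needle} below writes the standard Gaussian law as a mixture of low-dimensional Gaussian laws, on each of which the given polynomials still have mean zero.

\begin{lemma}\label{lem:needle}
Let $T_1,\ldots,T_d$ be polynomials of degree at most two on $\mathbb R^N$, with Hessians $H_l$ and mean zero under $N(0,\mathrm I_N)$. There is a random pair $(m,A)$ such that the mixture of the laws $N(m,A)$ is $N(0,\mathrm I_N)$ and, almost surely,
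\[
0\preceq A\preceq\mathrm I_N,\qquad\operatorname{rank}A\le d,\qquad T_l(m)+\tfrac12\operatorname{tr}(H_lA)=0\quad(l\le d).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and start from $(m_0,A_0)=(0,\mathrm I_N)$. Let $\mathcal E_n$ be the span of the eigenvectors of $A_n$ with eigenvalue at least $\varepsilon$. If $\dim\mathcal E_n>d$, choose measurably $w_n\in\mathcal E_n$ with $|w_n|^2=\varepsilon$ that is orthogonal to every $\nabla T_l(m_n)$. Otherwise let $w_n=0$. With independent standard normal variables $\zeta_n$, set
\[
m_{n+1}=m_n+\zeta_nw_n,\qquad A_{n+1}=A_n-w_nw_n^\top .
\]
Then $0\preceq A_{n+1}\preceq A_n$. Averaging $N(m_{n+1},A_{n+1})$ over $\zeta_n$ gives $N(m_n,A_n)$, so the mixture is $N(0,\mathrm I_N)$ at every step. Each nontrivial step lowers the trace by $\varepsilon$. Hence, at $n_*=\lceil N/\varepsilon\rceil$, the matrix $A_{n_*}$ has at most $d$ eigenvalues that are at least $\varepsilon$.

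The process $M_{l,n}=T_l(m_n)+\frac12\operatorname{tr}(H_lA_n)$ starts at zero. By the choice of $w_n$, its increments are $\frac12(\zeta_n^2-1)w_n^\top H_lw_n$. These are martingale differences, so $\E M_{l,n_*}^2\le n_*\varepsilon^2\|H_l\|_\op^2/2$, which tends to zero with $\varepsilon$. Since $\E|m_{n_*}|^2\le N$, the pairs $(m_{n_*},A_{n_*})$ have a weak limit along a sequence $\varepsilon\to0$. The ordered eigenvalues, the functions $T_l(m)+\frac12\operatorname{tr}(H_lA)$ and the law $N(m,A)$ are continuous in $(m,A)$. The limit therefore has the stated properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

\begin{proof}
It suffices to prove each bound conditionally on the pair $(m,A)$ of Lemma~\ref{lem:needle}.

For part (iii), put $D=X-m$. Conditionally, $|D|^2$ is stochastically at most $\chi_d^2$. For every $T\in\mathcal T$, Taylor's formula at $X$ gives
\[
T(X)=\nabla T(X)^\top D-\tfrac12D^\top H_TD-\tfrac12\operatorname{tr}(H_TA).
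\]
Since $|\operatorname{tr}(H_TA)|\le d\|H_T\|_\op$, the claimed inequality holds whenever $|D|\le z$.

For parts (i) and (ii), take $d=1$. Then $X=m+\xi w$, with $|w|\le1$ and $\xi$ standard normal, and
\[
T=\mu\xi+\tfrac\lambda2(\xi^2-1),\qquad|\lambda|=|w^\top H_Tw|\le\|H_T\|_\op,\qquad|\mu+\lambda\xi|=|w^\top\nabla T|\le|\nabla T|.
\]
We may thus replace $|\nabla T|$ by $|\mu+\lambda\xi|$ and $\|H_T\|_\op$ by $|\lambda|$. The case $\lambda=0$ is immediate. Otherwise, by scaling and by changing the sign of $\xi$, assume $\lambda=\pm1$ and $\mu\ge0$. With $Z=\mu+\lambda\xi$, we have $T=\lambda(Z^2-\mu^2-1)/2$. Write $k=k_z$.

\paragraph{Part (i).}
If $\lambda=-1$, the event $T>z|Z|+k$ is $\mu>|Z|+z$. This implies $\xi=\mu-Z>z$.

If $\lambda=1$, the event is $|Z|>z+\rho$, where $\rho=(\mu^2+2z^2+2)^{1/2}$. For $t\ge0$ we have $\bar\Phi(z+t)\le e^{-t^2/2}\bar\Phi(z)\le\bar\Phi(z)/(1+t^2/2)$. The probability of the event is therefore at most
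\[
\bar\Phi(z)\Bigl\{\frac1{1+(\rho-\mu)^2/2}+\frac1{1+(\rho+\mu)^2/2}\Bigr\}.
\]
The sum in braces is at most one because $(\rho-\mu)(\rho+\mu)\ge2$.

\paragraph{Part (ii).}
By symmetry take $\lambda=1$. Put $L^2=\mu^2+1+k^2+z^2$ and $M=\mu^2+1+2z^2$. Substituting $Z^2=2T+\mu^2+1$ shows that
\[
T^2\le z^2(Z^2+k^2)\iff|T-z^2|\le zL\iff M-2zL\le Z^2\le M+2zL .
\]
Let $r_+=(M+2zL)^{1/2}$, and note that $r_+\ge\mu+z$. If $M\le2zL$, this event contains $\{|\xi|\le z\}$, and we are done.

Otherwise let $r_-=(M-2zL)^{1/2}$, $r=(r_++r_-)/2$ and $h=(r_+-r_-)/2$. The event contains $\{|\xi-\delta|\le h\}$, where $\delta=r-\mu$. From $rh=zL$ and $r^2+h^2=M$ we obtain
\[
(r^2-z^2)(h^2-z^2)=z^2k^2,\qquad(r^2-z^2)+(h^2-z^2)=\mu^2+1 .
\]
Both factors are thus positive, and for some $t>0$ we have $h^2=z^2(1+t)$ and $r^2=z^2+k^2/t$. If $\delta\le0$, then $\delta-h<-z$ and $\delta+h=r_+-\mu\ge z$, so the event again contains $\{|\xi|\le z\}$.

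Suppose $\delta>0$. Then $\delta(2r-\delta)=r^2-\mu^2=2k-z^2t$. Put $\eta=t/(1+t)$. By concavity of the square root,
\[
r\sqrt\eta=\{\eta z^2+(1-\eta)k^2\}^{1/2}\ge\eta z+(1-\eta)k .
\]
Since $z\ge1$, it follows that
\[
\sqrt\eta\,(2r-\sqrt\eta)\ge2k-\eta(z^2-2z+2)\ge2k-z^2t=\delta(2r-\delta).
\]
The function $x(2r-x)$ increases on $[0,r]$, which contains $\delta$ and $\sqrt\eta$. Hence $\delta^2\le\eta\le\log(1+t)$, that is, $h\ge h(\delta):=ze^{\delta^2/2}$. Finally, the derivative of $\Phi\{x+h(x)\}-\Phi\{x-h(x)\}$ is
\[
\bigl[\Phi'\{h(x)+x\}+\Phi'\{h(x)-x\}\bigr]\bigl[xh(x)-\tanh\{xh(x)\}\bigr],
\]
which is nonnegative for $x\ge0$. Therefore $\p(|\xi-\delta|\le h)\ge\Phi(z)-\Phi(-z)$.
\end{proof}

\section{Supporting sampling results}\label{s:samp}

Condition~\ref{cond}(i) is assumed throughout this section. We use the bounds
\begin{equation}\label{eq:mom}
\E(c^\top U)^2\le2|c|^2,\qquad\E(c^\top U)^4\le K|c|^4\qquad(c\in\mathbb R^I),
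\end{equation}
and their seller analogues. The first follows from the variance formula for simple random sampling. For the second, center $c$ and use the fact that a convex function of a sample sum has no larger mean without replacement than with replacement \citep[Theorem~4]{hoeffding}.

We also use the coupling of \citet{hajek}. Give the buyers independent uniform labels. Let $U$ treat the $I_1$ smallest labels, and let $U'$ treat the labels below $e_1$. Then $U'$ has independent bounded coordinates with mean zero and variance one. The difference $U-U'$ is exchangeable, and $\E|U-U'|^2\le K\sqrt I$. Exchangeability gives
\begin{equation}\label{eq:couple}
\E\{c^\top(U-U')\}^2\le K|c|^2/\sqrt I\qquad\text{whenever }\textstyle\sum_ic_i=0 .
\end{equation}
Construct $V'$ in the same way, independently.

\subsection{Gaussian approximation}

\begin{lemma}\label{lem:transfer}
For $l\le d$, let $T_l$ have the form \eqref{eq:T} with coefficients $(a^l,b^l,C^l)$. Suppose that $a^l$, $b^l$ and all rows and columns of $C^l$ sum to zero, and that $|a^l|+|b^l|+\|C^l\|_\F\le K$. Suppose also that the entries of $a^l,b^l$ and the row and column norms of $C^l$ tend to zero uniformly. Let $S$ collect all $T_l$ and all $G_{lm}=\nabla T_l^\top\nabla T_m$. If $g,h$ are independent standard Gaussian vectors, then $S(U,V)$ and $S(g,h)$ are tight and have the same weak limits along subsequences.
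\end{lemma}

\begin{proof}
We have $\nabla T_l(U,V)=(a^l+C^lV,\ b^l+C^{l\top}U)$, so tightness follows from \eqref{eq:mom}. Also,
\[
T_l(U,V)-T_l(U',V')=(a^l+C^lV)^\top(U-U')+(b^l+C^{l\top}U')^\top(V-V').
\]
By \eqref{eq:couple}, this difference and the difference of the gradients tend to zero in $L^2$. We may therefore replace $(U,V)$ by $(U',V')$.

The square of the $j$th seller variable enters $G_{lm}$ with coefficient $(C^{l\top}C^m)_{jj}$. The sum of the squares of these coefficients is at most $\max_j|C^l_{\cdot j}|^2\|C^m\|_\F^2$, which tends to zero. The same holds for buyers. Thus we may replace all squared variables by one, both for $(U',V')$ and for $(g,h)$.

A fixed linear combination $P$ of the entries of $S$ is now multilinear of degree at most two. Let $\iota_n$ be the sum of the squared coefficients of the monomials that contain the $n$th variable. For seller $j$, Cauchy--Schwarz gives $\iota_n\le K\sum_l\{(b_j^l)^2+|C^l_{\cdot j}|^2\}$, and similarly for buyers. Hence $\sum_n\iota_n\le K$ and $\max_n\iota_n\to0$.

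Replace the variables by Gaussian ones one at a time, as in \citet{moo}. At step $n$, write $P=P_0+x_nP_1$, where $P_0$ and $P_1$ do not involve $x_n$. Since $P_1$ is affine in independent variables with bounded fourth moments, $\E|P_1|^3\le K\iota_n^{3/2}$. The first two moments of the exchanged variables agree, so $\E e^{\mathrm iP}$ changes by at most $K\iota_n^{3/2}$. These errors sum to $o(1)$, and the characteristic functions have the same limits.
\end{proof}

\subsection{Sample quantiles and singular values}

Below, $\|\cdot\|_2$ is the norm of $L^2(0,1)$.

\begin{lemma}\label{lem:quantile}
Let $x\in\mathbb R^I$ sum to zero, and let $P$ be the quantile function of its entries. Let $Q$ be the quantile function of $\{x_i:W_i^B=p\}$ after subtraction of the sample mean. Then $I\,\E\|Q-P\|_2^2\le K|x|\max_i|x_i|$.
\end{lemma}

\begin{proof}
Let $\widehat P$ be the uncentered sample quantile function, and let $\widehat F,F$ be the distribution functions corresponding to $\widehat P,P$. Centering is an orthogonal projection, and $(s-t)^2\le2\bigl|\,s|s|-t|t|\,\bigr|$. Hence
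\[
\|Q-P\|_2^2\le\|\widehat P-P\|_2^2\le4\int|t|\,|\widehat F(t)-F(t)|\,dt .
\]
The integrand vanishes for $|t|>\max_i|x_i|$. Elsewhere, Markov's inequality gives
\[
\E|\widehat F(t)-F(t)|\le[F(t)\{1-F(t)\}/I_p]^{1/2}\le|x|\big/\{|t|(II_p)^{1/2}\}.
\]
Integration proves the claim.
\end{proof}

\begin{lemma}\label{lem:op}
Let $M$ be an $I\times J$ matrix with zero row and column sums, and let $m$ be the largest norm of a row or column. Let $\widehat M$ be its doubly centered submatrix in cell $(p,q)$. Then $\|\widehat M\|_\op\le\|M\|_\op$ and
\[
\E\bigl\{\|M\|_\op-(e_pf_q)^{-1/2}\|\widehat M\|_\op\bigr\}_+\le Km .
\]
\end{lemma}

\begin{proof}
The first claim holds because restriction and centering are contractions. Assume $s=\|M\|_\op>0$, and take unit vectors with $M\psi=s\phi$ and $M^\top\phi=s\psi$. They sum to zero and satisfy $s|\phi_i|\le m$ and $s|\psi_j|\le m$.

Let $\bar\phi_p=u_p\phi^\top U/I$ be the mean of $\phi$ in group $p$, and put $\widehat\phi_i=\mathbf 1\{W_i^B=p\}(\phi_i-\bar\phi_p)/e_p$. The vector $\Delta=\widehat\phi-\phi$ has entries $u_p\phi_iU_i-\mathbf 1\{W_i^B=p\}\bar\phi_p/e_p$. By \eqref{eq:mom},
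\[
\E(c^\top\Delta)^2\le K\sum_iw_ic_i^2,\qquad w_i=\phi_i^2+I^{-1},\qquad\sum_iw_i=2 .
\]
Define $\widehat\psi$, $\Delta'$ and $w_j'$ analogously. Then
\[
\widehat\phi^\top M\widehat\psi-s=s\phi^\top\Delta+s\psi^\top\Delta'+\Delta^\top M\Delta' .
\]
Each term has second moment at most $Km^2$. For the last term, independence of the two sides gives the bound $K\sum_{i,j}w_iw_j'M_{ij}^2$, and $|M_{ij}|\le m$.

Next, $e_p|\widehat\phi|^2\le1+Z$, where $Z=u_p\sum_i\phi_i^2U_i$ satisfies $\E Z^2\le Km^2/s^2$. Define $Z'$ analogously. The vectors $\widehat\phi$ and $\widehat\psi$ are supported on their groups and sum to zero. Therefore
\[
\widehat\phi^\top M\widehat\psi\le\|\widehat M\|_\op|\widehat\phi||\widehat\psi|\le(e_pf_q)^{-1/2}\|\widehat M\|_\op+Ks(|Z|+|Z'|).
\]
Combining the last two displays proves the result.
\end{proof}

\subsection{Bounds for the standard error and the curvature}

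Define $\Lambda=\sum_{p,q}|u_pv_q|\,\|C_{pq}\|_\op$, so that $\|C\|_\op\le\Lambda\le K\nu$. Under Condition~\ref{cond}, the map $\beta\mapsto\nu_\beta$ is a Euclidean norm on $\mathcal B$. Fix a basis of $\mathcal B$ that is orthonormal for this norm.

\begin{lemma}\label{lem:est}
Under Condition~\ref{cond}, uniformly over $\beta\in\mathcal B\setminus\{0\}$:
\begin{enumerate}
\item $|\nabla T(U,V)|-o_\p(\nu)\le\hs=O_\p(\nu)$;
\item $\Lambda-o_\p(\nu)\le\hL\le K\Lambda$;
\item $\nu=O_\p(\hs+\hL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $x_p=a_p+C_{p\cdot}V$ and $y_q=b_q+C_{\cdot q}^\top U$, so that $\nabla T=(\sum_pu_px_p,\sum_qv_qy_q)$. Let $R^2=\sum_p|x_p|^2+\sum_q|y_q|^2$. Expansion in the basis shows that $R=O_\p(\nu)$ uniformly.

The observed mean of row $i$ in cell $(p,q)$ equals $\bar Y_{i\cdot}(p,q)+v_q\{\widetilde Y(p,q)V\}_i/J$ plus a term that does not depend on $i$. Hence, for $W_i^B=p$, the score $\widehat x_i$ is $x_{p,i}$ minus its mean in group $p$. Given $V$, we are in the setting of Lemma~\ref{lem:quantile}. Let $P_p$ be the quantile function of $x_p$. By \eqref{eq:mom}, $\E|x_p|^2\le K\nu^2$ and $\sum_i\E x_{p,i}^4\le K\ell^2\nu^2$. Thus
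\[
I\,\E\|Q_p-P_p\|_2^2\le K\nu^{3/2}\ell^{1/2}=o(\nu^2).
\]
The seller side is the same. Let $s_*$ be $\hs$ with the population quantile functions in place of the sample ones. We have shown that $\hs-s_*=o_\p(\nu)$ along every deterministic sequence of contrasts.

Sorting is a contraction in Euclidean norm. So both $\hs_\beta$ and $s_{*,\beta}$ change by at most $KR_{\beta-\beta'}=O_\p(1)\nu_{\beta-\beta'}$ between $\beta$ and $\beta'$. A finite net of the unit sphere now makes the approximation uniform, and $\hs=O_\p(\nu)$.

The functions $u_1P_1(t)$ and $u_0P_0(1-t)$ are both nondecreasing with integral zero. The rearrangement inequality gives $s_*\ge|\nabla T|$, which proves (i). Their inner product is also nonnegative, so $R\le Ks_*$. Therefore
\begin{equation}\label{eq:R}
R\le K\hs+o_\p(\nu)\quad\text{uniformly}.
\end{equation}

(ii) Apply Lemma~\ref{lem:op} to $M=\widetilde Y(p,q)/(IJ)$, for which $\widehat M=\widehat E_{pq}/(IJ)$ and $|\beta_{pq}|m\le\ell_\beta$. These four matrices do not depend on $\beta$, and $\hL=\sum_{p,q}|\beta_{pq}u_pv_q|(e_pf_q)^{-1/2}\|\widehat E_{pq}\|_\op/(IJ)$. Summing the four bounds gives the claim uniformly.

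(iii) Let $R'$ be $R$ evaluated at $(U',V')$. By \eqref{eq:couple} and expansion in the basis, $R'=R+o_\p(\nu)$ uniformly. Also $\E R'^2=\nu^2-\sum_{p,q}\|C_{pq}\|_\op^2$. Write $R'^2-\E R'^2=D(\beta,\beta)$, where $D(\beta,\gamma)$ is the centered version of the bilinear form
\[
\sum_p\{2a_p(\beta)+C_{p\cdot}(\beta)V'\}^\top C_{p\cdot}(\gamma)V'+\sum_q\{2b_q(\beta)+C_{\cdot q}(\beta)^\top U'\}^\top C_{\cdot q}(\gamma)^\top U' .
\]
For independent bounded standardized variables, $\var(V'^\top MV')\le K\|M\|_\F^2$. Together with $\|M_1^\top M_2\|_\F\le\|M_1\|_\F\|M_2\|_\op$, this gives $\E D(\beta,\gamma)^2\le K\nu_\beta^2\Lambda_\gamma^2$.

Expand $\beta$ in the orthonormal basis, and expand $\gamma$ in the coordinate basis of $\mathbb R^4$, in which $\Lambda_\gamma$ is a weighted sum of the $|\gamma_{pq}|$. We obtain $|D(\beta,\beta)|\le O_\p(1)\nu\Lambda$ uniformly. Since $\Lambda\le K\nu$, it follows that $\nu^2\le R'^2+O_\p(1)\nu\Lambda$, and hence $\nu\le R'+O_\p(1)\Lambda$. By \eqref{eq:R} and (ii), $\nu\le O_\p(1)(\hs+\hL)+o_\p(\nu)$, which proves (iii).
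\end{proof}

\section{Proofs for estimation and inference}\label{s:main}

\subsection{Proof of Proposition~\ref{prop:clt}}

\begin{proof}
By Lemma~\ref{lem:transfer}, it suffices to consider $T(g,h)/\sigma$, whose variance tends to one. After a rotation it equals $\sum_n\{\mu_nx_n+\lambda_n(x_n^2-1)/2\}$, with independent standard normal $x_n$ and $\max_n|\lambda_n|=\|C\|_\op/\sigma$. Its cumulant of order $r\ge2$ is
\[
\frac{r!}2\sum_n\mu_n^2\lambda_n^{r-2}+\frac{(r-1)!}2\sum_n\lambda_n^r .
\]
If $\max_n|\lambda_n|\to0$, all cumulants of order at least three vanish in the limit, and the CLT follows. Conversely, all moments are bounded, so the CLT forces the fourth cumulant to tend to zero. That cumulant is at least $3\max_n\lambda_n^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The last assertion is contained in Lemma~\ref{lem:est}. For parts (i), (ii) and (iii), respectively, let $\Psi_z(s,\lambda)$ be
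\[
zs+k_z\lambda,\qquad z(s^2+k_z^2\lambda^2)^{1/2},\qquad zs+\tfrac12(z^2+d)\lambda,
\]
and let $\alpha(z)$ be the claimed error probability. Fix $z'\in(0,z)$, with $z'>1$ in part (ii). Each $\Psi_{z'}$ is nondecreasing and Lipschitz on $[0,\infty)^2$. For some $c>0$,
\begin{equation}\label{eq:gap}
\Psi_z(s,\lambda)\ge\Psi_{z'}(s,\lambda)+c(s+\lambda).
\end{equation}
Given $\eta>0$, Lemma~\ref{lem:est} and \eqref{eq:gap} yield $\varepsilon>0$ with the following property. For all large $I,J$, with probability at least $1-\eta$,
\begin{equation}\label{eq:dom}
\Psi_z(\hs_\beta,\hL_\beta)\ge\Psi_{z'}\bigl(|\nabla T_\beta(U,V)|,\|C_\beta\|_\op\bigr)+\varepsilon\nu_\beta\quad\text{for all }\beta\in\mathcal B .
\end{equation}

Consider part (iii), and define
\[
\Delta=\sup_{\beta\in\mathcal B:\,\nu_\beta=1}\bigl\{|T_\beta|-\Psi_{z'}(|\nabla T_\beta|,\|C_\beta\|_\op)\bigr\}.
\]
The polynomials attached to the orthonormal basis satisfy the hypotheses of Lemma~\ref{lem:transfer}. The variable $\Delta$ is a function of their vector $S$. It is Lipschitz in $(T_l)$ and H\"older continuous of order $1/2$ in $(G_{lm})$, with constants independent of $I,J$.

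The polynomial $T_\beta(g,h)$ has mean zero, and its Hessian has operator norm $\|C_\beta\|_\op$. Theorem~\ref{thm:gauss} therefore gives $\p\{\Delta(g,h)>0\}\le\alpha(z')$ for all $I,J$. By Lemma~\ref{lem:transfer} and Skorokhod's representation, every subsequence has a further subsequence along which $S(U,V)$ and $S(g,h)$ can be coupled with difference tending to zero. Thus $\limsup\p\{\Delta(U,V)>\varepsilon\}\le\alpha(z')$.

By \eqref{eq:dom}, the error probability has limit superior at most $\alpha(z')+\eta$. Let $\eta\to0$ and then $z'\uparrow z$. Parts (i) and (ii) follow in the same way, using the single normalized contrast in $\Delta$ and, for part (i), using $\pm T_\beta$ in place of $|T_\beta|$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:cost}}

\begin{proof}
Take $|\beta|=1$ and put $\rho=I^{-1}+J^{-1}$. Condition~\ref{cond:old} gives $\nu^2\ge\rho/K$. By Jensen's inequality and the moment bound,
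\[
\max_i\frac1J\sum_j\{Y_{ij}(p,q)-\bar Y(p,q)\}^2\le KI^{2/(2+\delta)}=o(I).
\]
The centered column means have bounded mean square. Hence every buyer term in $\ell^2$ is at most $KI^{-2}\{o(I)+1\}=o(I^{-1})$, uniformly. The seller terms are $o(J^{-1})$, so $\ell^2=o(\rho)$.

Next, $\hL\le K\Lambda\le K(IJ)^{-1/2}=o(\nu)$. Lemma~\ref{lem:est}(iii) then gives $\hL=o_\p(\hs)$. The last claim follows from $\hs^{\,2}\le\widehat V_{\mathrm{opt}}$.
\end{proof}

\section{Proofs of the lower bounds}\label{s:lower}

For the interaction effect with $e_1=f_1=1/2$, we have $u_p,v_q\in\{\pm1\}$ and $\beta_{pq}=u_pv_q$. Put $M_{ij}=U_iV_jY_{ij}^{\mathrm{obs}}$. Then $\widehat\tau=4\bar M$, and $\delta_{ij}$ is $4/(IJ)$ times the deviation of $M_{ij}$ from its cell mean.

\subsection{Proof of Proposition~\ref{prop:cgm}}

\begin{proof}
Take sign vectors $\phi\in\{\pm1\}^I$ and $\psi\in\{\pm1\}^J$ that sum to zero, and set
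\[
Y_{ij}(p,q)=u_pv_q\phi_i\psi_j+v_q\phi_i/\sqrt J .
\]
Then $a=4\phi/(I\sqrt J)$, $b=0$ and $C=0$, so $\sigma^2\sim16/(IJ)$. Also $\ell^2\le K(I^{-1}+J^{-1})/(IJ)$. Hence Condition~\ref{cond} holds, and Proposition~\ref{prop:clt} gives the CLT.

Here $M_{ij}=\phi_i\psi_j+U_i\phi_i/\sqrt J$. A buyer in group $p$ has $\sum_j\delta_{ij}=4u_p(\phi_i-\bar\phi_p)/(I\sqrt J)$, where the group mean $\bar\phi_p$ is $o_\p(1)$. The column means of $M$ are all equal, so $\sum_i\delta_{ij}=0$ for every seller. The cell means of $M$ are $o_\p(1)$, and its mean square tends to one. The three sums in $IJ\,\widehat V_{\mathrm{2w}}$ thus converge to $16$, $0$ and $16$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
Choose a cell with $\beta_{pq}\ne0$, and set the other three potential outcomes to zero. Let $\phi,\psi$ be unit vectors that sum to zero and whose largest entries in absolute value tend to zero. For a fixed $\gamma>0$, put
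\[
\beta_{pq}Y_{ij}(p,q)=\frac{\gamma I\phi_i}{u_p}+\frac{\gamma J\psi_j}{v_q}+\frac{IJ\phi_i\psi_j}{u_pv_q}.
\]
Then $a=\gamma\phi$, $b=\gamma\psi$ and $C=\phi\psi^\top$, and Condition~\ref{cond} holds. By Lemma~\ref{lem:transfer}, $(\phi^\top U,\psi^\top V)$ converges to a pair $(g,h)$ of independent standard normal variables.

The centered restrictions of $\phi$ and $\psi$ to the chosen groups have squared lengths $e_p+o_\p(1)$ and $f_q+o_\p(1)$. Also $u_px_p=(\gamma+\psi^\top V)\phi$ and $x_{1-p}=0$, and similarly for sellers. Consequently $\widehat V_{\mathrm{opt}}=\hs^{\,2}+o_\p(1)$ and
\[
(\widehat\tau-\tau,\ \hs^{\,2},\ \hL)\Rightarrow(T,\Gamma,1),\qquad T=\gamma g+\gamma h+gh,\quad\Gamma=(\gamma+g)^2+(\gamma+h)^2 .
\]
The error events are open. By the portmanteau theorem, it suffices to find $\gamma$ for which the limiting error probability exceeds the nominal one.

Put $\varepsilon=1/(\sqrt2\gamma)$, $x=(g+h)/\sqrt2$ and $y=(g-h)/\sqrt2$. Then
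\[
\varepsilon T=x+\varepsilon(x^2-y^2)/2,\qquad\varepsilon^2\Gamma=(1+\varepsilon x)^2+\varepsilon^2y^2 .
\]
Let $\varepsilon\to0$, and restrict attention to $|x|,|y|\le\log(1/\varepsilon)$, which changes probabilities by $O(\varepsilon^3)$. On this square, uniformly and for fixed $c\ge0$,
\[
\varepsilon(\Gamma+c)^{1/2}=1+\varepsilon x+\varepsilon^2(y^2+c)/2+o(\varepsilon^2),
\]
and $\varepsilon\{T\pm z(\Gamma+c)^{1/2}\}$ has derivative $1+o(1)$ in $x$. Write $m(y)=(z^2+y^2)/2$. We have $\E m(y)=k_z$ and $\E m(y)^2=k_z^2+1/2$.

For part (i), the event $T<-z\Gamma^{1/2}-c$ is $x<-z+\varepsilon\{m(y)-c\}+o(\varepsilon)$. Its probability is
\[
\bar\Phi(z)+\varepsilon\Phi'(z)(k_z-c)+o(\varepsilon).
\]
This exceeds $\bar\Phi(z)$ for small $\varepsilon$. Changing the sign of all outcomes turns it into the upper tail.

For part (ii), the event $|T|\le z(\Gamma+c)^{1/2}$ is $x_-\le x\le x_+$, where
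\[
x_\pm=\pm z+\varepsilon m(y)\pm\varepsilon^2z(y^2+c)/2+o(\varepsilon^2).
\]
A second-order expansion of $\Phi(x_+)-\Phi(x_-)$ shows that its probability is
\[
1-2\bar\Phi(z)+\varepsilon^2z\Phi'(z)\,\E\{y^2+c-m(y)^2\}+o(\varepsilon^2).
\]
The expectation equals $c-(k_z^2-1/2)$, which is negative.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:double}}

\begin{proof}
For $Y(p,q)=\epsilon$ we have $a=b=0$ and $C=4\widetilde\epsilon/(IJ)$, which gives the value of $\sigma^2$. Given the assignments, $M$ has independent standard normal entries.

Draw independent variables $r_i\sim N(0,1/J)$ and $t_j\sim N(0,1/I)$, and define a second population by
\[
Y'_{ij}(p,q)=u_pv_q\widetilde\epsilon_{ij}+v_qr_i+u_pt_j .
\]
Its estimand is zero, and its signed outcomes are $M'_{ij}=\widetilde\epsilon_{ij}+U_ir_i+V_jt_j$. Condition on the assignments. The grand mean, centered row means, centered column means and doubly centered part of a standard Gaussian matrix are independent. It follows that $M'-\bar M'$ has the same law as $M-\bar M$. It is also independent of $\bar M'\sim N(0,2/(IJ))$.

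The residuals are functions of the assignments and the centered matrix. Thus $(L_1,L_2)$ has the same law in both populations. In the second population it is independent of $\widehat\tau\sim N(0,s^2)$, where $s^2=32/(IJ)$. By the symmetry and unimodality of the normal density, and then by Jensen's inequality, the average coverage under $Y'$ is at most
\begin{equation}\label{eq:cover}
\E\Bigl\{2\Phi\Bigl(\frac{L_2-L_1}{2s}\Bigr)-1\Bigr\}\le2\Phi\Bigl\{\frac{\E(L_2-L_1)}{2s}\Bigr\}-1 .
\end{equation}

For $Y'$ we have $a_{p,i}=2u_p(r_i-\bar r)/I$, $b_{q,j}=2v_q(t_j-\bar t)/J$ and $C_{pq}=\widetilde\epsilon/(IJ)$. Hence $IJ\nu^2$ is bounded below with probability tending to one, and fourth-moment bounds give $IJ\ell^2=o_\p(1)$. So $\p(\ell/\nu\le\eta_{I,J})\to1$ for some $\eta_{I,J}\to0$. Validity along every sequence implies uniform validity over such populations. The average coverage therefore has limit inferior at least $2\Phi(z)-1$, and \eqref{eq:cover} gives the lower bound.

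Finally, under $Y(p,q)=\epsilon$, the $\widehat x_i$ in each group are independent $N(0,4/(I^2J))$ variables centered at their mean. Their standardized quantile functions converge in $L^2$ to $\Phi^{-1}$, in probability. Thus $IJ\,\hs_B^{\,2}\to16$, and likewise for sellers. The operator norm of a standard Gaussian $I\times J$ matrix is $O_\p(\sqrt I+\sqrt J)$, so $\hL=o_\p\{(IJ)^{-1/2}\}$. This gives the stated lengths.
\end{proof}

\section{Proof of Corollary~\ref{cor:sampling}}\label{s:cor}

\begin{proof}
Let $\sigma_A^2,\sigma_B^2,\sigma_R^2$ be the variances of the three components. Then $\omega^2=\sigma_A^2/I+\sigma_B^2/J+\sigma_R^2/(IJ)$. Direct calculation gives $\E\hs_0^{\,2}\le2\omega^2$ and $\E\hL_0^2\le\omega^2$, which proves the last claim.

Fix an integer $n\ge2$, and generate an $nI\times nJ$ array from the same function $F_{I,J}$. Treat it as the population $Y(1,1)$, with $\beta=(1,0,0,0)$ and $e_1=f_1=1/n$. The observed cell has the law of the original array, and
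\[
\hs^{\,2}=(1-1/n)\hs_0^{\,2},\qquad\hL=(1-1/n)\hL_0 .
\]
The estimand $\tau_n$ is the mean of the large array, so $\E(\tau_n-\theta)^2\le\omega^2/n$.

We next verify Condition~\ref{cond} in probability, with constants that may depend on $n$. All means in this paragraph refer to the large array. Given $\xi_i$, the variables $R_{ij}$ in row $i$ are independent with mean zero. Hence $\E\bar R_{i\cdot}^2=\sigma_R^2/(nJ)$ and $\E\bar R_{i\cdot}^4\le K\sigma_R^4/J^2$, and similarly for columns. The square of each buyer term in $\ell^2$ therefore has mean at most $K\{\sigma_A^4/I^4+\sigma_R^4/(I^4J^2)\}\le K\omega^4/I^2$. Summing over buyers, and treating sellers likewise, gives
\[
\E\ell^4\le K\omega^4(I^{-1}+J^{-1}).
\]
The average of the $R_{ij}^2$ has variance at most $K\sigma_R^4(I^{-1}+J^{-1})$. Together with the bounds on the row and column means, this gives $\|\widetilde Y\|_\F^2=n^2IJ\sigma_R^2\{1+o_\p(1)\}$. Thus $\sigma_R/\sqrt{IJ}=O_\p(\nu)$. By the triangle inequality,
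\[
|a_1|\ge\{1+o_\p(1)\}\sigma_A/\sqrt{nI}-O_\p(\sigma_R/\sqrt{IJ}),
\]
and similarly for $b_1$. Hence $\omega=O_\p(\nu)$ and $\ell/\nu\to0$ in probability.

We can now apply the uniform form of Theorem~\ref{thm:main} conditionally on the large array. Taking $n=2$ gives $\omega=O_\p(\hs_0+\hL_0)$, a statement that does not involve $n$. For any $n$ and any admissible $z'<z$, the error probability for $\bar Y-\tau_n$ at the threshold $\Psi_{z'}(\hs_0,\hL_0)$ has limit superior at most $\alpha(z')$. By \eqref{eq:gap}, the error probability for $\bar Y-\theta$ at $\Psi_z(\hs_0,\hL_0)$ has limit superior at most
\[
\alpha(z')+\limsup\p\{|\tau_n-\theta|>c(\hs_0+\hL_0)\}.
\]
The second term tends to zero as $n\to\infty$. Letting $z'\uparrow z$ completes the proof.
\end{proof}

\end{document}
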